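\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
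\newcommand{\lk}{\overline{\kappa}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Reduction of the Lang--Vojta conjecture to the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lang--Vojta conjecture predicts that integral points on a variety of log general type are not Zariski dense, over any finitely generated ring of characteristic zero. We prove that the conjecture over the rings $\Z[1/N]$ implies the conjecture over all such rings. No geometric or function field conjecture is assumed. The uniformity argument available for rational points breaks down for integral points. We replace it with a construction that encodes the congruences between specializations of a point in a new variety of log general type. We also show that Bresciani's reduction of the weak Bombieri--Lang conjecture to $\Q$ does not require the geometric Lang conjecture.
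\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A principle going back to Lang \cite{Lan60} says that Diophantine finiteness statements over number fields should remain true over finitely generated fields, and over their finitely generated subrings. For curves, one passes from the first setting to the second either by a theorem over function fields or by specialization. In the last section of \cite{Lan86}, Lang raised the problem of making the same passage for his conjectures in higher dimension. Bresciani \cite{Bre22} treated this problem for rational points, and reduced the weak Bombieri--Lang conjecture to $\Q$ under the assumption of the geometric Lang conjecture.

The main goal of this paper is to solve the reduction problem for \emph{integral} points, with no auxiliary hypothesis. The statement to which we reduce is the most classical case of the Lang--Vojta conjecture.

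\begin{conjecture}[Lang--Vojta over $\Q$, see \cite{Lan86,Voj87}]\label{conj:LV}
Let $X$ be a smooth quasi-projective variety over $\Q$ of log general type and positive dimension. For every $N\ge1$ and every model $\calX$ of $X$ over $\Z[1/N]$, the set $\calX(\Z[1/N])$ is not Zariski dense in $X$.
\end{conjecture}

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
Assume Conjecture \ref{conj:LV}. Let $R$ be a finitely generated integral domain of characteristic zero with fraction field $K$, and let $X$ be a variety over $K$ of log general type and positive dimension. Then for every model $\calX$ of $X$ over $R$, the set $\calX(R)$ is not Zariski dense in $X$.
\end{theorem}

We prove this for the larger set $\calX\ip R$ of points that are integral at every valuation ring of $K$ containing $R$ (Definition \ref{def:integral}). When $\calX$ is proper this set is all of $X(K)$, so the theorem also covers rational points.

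\subsection{Descending dense sets of integral points}
Theorem \ref{thm:intro} comes from an unconditional construction. By a \emph{counterexample over $R$ of dimension $n$} we mean a model $\calX$ of a variety of log general type and dimension $n\geq1$ in which $\calX\ip R$ is dense.

\begin{theorem}[see Theorem \ref{thm:descent}]\label{thm:introdescent}
Let $A\subset R$ be finitely generated integral domains of characteristic zero. Suppose that $R$ is finite of generic degree $d$ over a polynomial ring $A[t_1,\dots,t_r]$. If there is a counterexample over $R$ of dimension $n$, then there is one over $A$ of dimension at most $dn+r$. If the first is affine, then the second can be chosen affine.
\end{theorem}

No element of $A$ is inverted in the process. For instance, the Lang--Vojta conjecture over $\Z$ alone implies the conjecture over $\calO_k[t_1^{\pm1},\dots,t_r^{\pm1}]$ for every number field $k$, because this ring is finite over $\Z[t_1+t_1^{-1},\dots,t_r+t_r^{-1}]$.

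The essential case is $R=A[t]$. Here $\calX$ is a family over the affine line with a dense set of sections. Following Caporaso, Harris and Mazur \cite{CHM97}, one might try to show that the integral points of a high fibered power of the family are not dense. This is false in general.

\begin{proposition}[see Example \ref{ex:powers}]\label{prop:introexample}
There is a model over $\Z[1/6][t]$ of a smooth affine surface of log general type, all of whose fibered powers over the $t$-line have a Zariski dense set of $\Z[1/6]$-points.
\end{proposition}

Fibered powers forget that the specializations of a section $x$ satisfy the congruences
\[
x(a)\equiv x(c)\pmod{a-c},\qquad a,c\in A.
\]
Suppose that the values $x(c)$ lie in a proper closed subset $V$ of the fiber over $c$. By the congruences, the sections lift to the dilatation of $\calX$ along $V$. This is the space obtained by blowing up $V$ and deleting the strict transform of the fiber. Top forms with a logarithmic pole along $t=c$ become regular on it. Thus dilating a fiber raises the log Kodaira dimension as much as deleting the fiber would, and it keeps the integral points $x(a)$. The affine line minus two points is of log general type, so after two dilatations the total space is of log general type as well.

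\subsection{Rational points}
Dilatations are not proper, so Theorem \ref{thm:introdescent} may turn a projective counterexample into an open one. For rational points, fibered powers allow us to stay among projective varieties. As in \cite{Bre22}, a field $k$ of characteristic zero is \emph{weakly Lang} if no positive dimensional variety of general type over $k$ has a dense set of $k$-points.

\begin{theorem}[see Theorem \ref{thm:rational}]\label{thm:introrational}
Every finitely generated extension of a weakly Lang field is weakly Lang. In particular, the weak Bombieri--Lang conjecture over $\Q$ implies the weak Bombieri--Lang conjecture over every finitely generated field of characteristic zero.
\end{theorem}

\subsection{Arithmetic hyperbolicity}
Applying Theorem \ref{thm:intro} to subvarieties gives finiteness statements.

\begin{corollary}[see Corollary \ref{cor:finite}]
Assume Conjecture \ref{conj:LV}, and let $R$ and $K$ be as in Theorem \ref{thm:intro}. Let $X$ be a variety over $K$ such that every closed subvariety of $X_{\ol K}$ is of log general type. Then $\calX(R)$ is finite for every model $\calX$ of $X$ over $R$.
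\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item Our results are reductions, and we prove no new case of Conjecture \ref{conj:LV}. To treat one variety we apply the conjecture to others, in general of larger dimension. In particular we do not settle the Persistence Conjecture of \cite{Jav21}, which concerns a single variety.
\item Vojta \cite{Voj15} considers near-integral points, for which integrality is imposed only in codimension one. Our results include these when $R$ is normal and $\calX$ is proper over an affine $R$-scheme, so in particular when $\calX$ is affine or proper (Remark \ref{rmk:near}). We make no claim about near-integral points on other models.
\end{enumerate}
\end{remark}

\section{Previous results}\label{sec:previous}

\subsection{Rational points}
Caporaso, Harris and Mazur \cite{CHM97} deduced uniform bounds for rational points on curves from the weak Bombieri--Lang conjecture. Abramovich extended their geometric input to all dimensions.

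\begin{theorem}[{\cite{Abr97a}}]\label{thm:fpt}
Let $Y\to B$ be a smooth projective family of positive dimensional varieties of general type over an irreducible base, defined over an algebraically closed field of characteristic zero. For some $m\geq1$, the fibered power $Y^m_B$ admits a dominant rational map to a positive dimensional variety of general type.
\end{theorem}

The work closest to ours is \cite{Bre22}. The idea of attacking Lang's reduction problem in all dimensions at once is Bresciani's, as is the use of Weil restriction and of additivity of Kodaira dimension for this purpose. His Theorems A and B give Theorem \ref{thm:introrational} under the geometric Lang conjecture, by way of the uniform bounds of Abramovich and Voloch \cite{AV96}. That conjecture is stated as a theorem in the recent preprint \cite[Theorem 3.4]{stable}. Granting it, Theorem \ref{thm:introrational} follows from \cite{Bre22}, and our contribution for rational points is a short proof that does not need it. The results of \cite{Bre22} do not concern integral points.

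\subsection{Integral points}
Finiteness of integral points is known to pass from number rings to finitely generated rings for several classes of varieties. These include Brody hyperbolic projective varieties \cite{Jav21}, hyperbolically embeddable varieties \cite{JLe}, varieties with a quasi-finite period map \cite{JLi}, and complements of large divisors \cite{Lic}. These results use geometric properties of the class in question, such as finiteness or boundedness of maps from curves. Theorem \ref{thm:intro} needs no information of that kind.

Abramovich \cite{Abr97b} observed that uniform bounds for integral points fail unless the models are restricted, and Proposition \ref{prop:introexample} is in the same spirit. The dilatations we use are those of N\'eron \cite[Section 3.2]{BLR90}. The translation of divisibility conditions into integrality on a blow-up appears in the work of Corvaja and Zannier \cite{CZ10}.

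\section{Preliminaries and notation}\label{sec:prel}

All fields have characteristic zero. A \emph{variety} is a geometrically integral separated scheme of finite type over a field. A \emph{base ring} is an integral domain of characteristic zero which is finitely generated over $\Z$. Density refers to the Zariski topology, and closures carry the reduced structure.

We will use the following observation several times. Let $\Sigma$ be a set of rational points of a variety and let $Z$ be an irreducible component of its closure. Then $\Sigma\cap Z$ is dense in $Z$, and $Z$ is a variety. Indeed, each geometric component of $\ol\Sigma$ is the closure of a set of rational points, and so is defined over the ground field.

\subsection{Log Kodaira dimension}
Let $X$ be a variety. Choose a proper birational morphism $\wt X\to X$ such that $\wt X=\ol X\setminus D$, with $\ol X$ smooth and projective and $D$ a simple normal crossings (snc) divisor. We call $(\ol X,D)$ a \emph{log smooth completion} of $X$. The log Kodaira dimension
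\[
\lk(X)=\kappa(\ol X,K_{\ol X}+D)
\]
is independent of the choices. It is invariant under proper birational morphisms and extensions of the ground field \cite[Chapter 11]{Iit82}. The variety $X$ is \emph{of log general type} if $\lk(X)=\dim X$. A point is of log general type, and a proper variety is of log general type exactly when it is of general type.

The deepest result used in the proof of Theorem \ref{thm:intro} is the following case of logarithmic additivity.

\begin{theorem}[{\cite{Mae86,Fuj17}}; see also \cite{KP17}]\label{thm:add}
Let $Z\to B$ be a dominant morphism of varieties over an algebraically closed field. If $B$ and the irreducible components of a general fiber are of log general type, then $Z$ is of log general type.
\end{theorem}

The references treat a morphism with connected fibers between complex log smooth pairs, where the boundary of the source contains the preimage of the boundary of the target. The form above follows by the Lefschetz principle, resolution and Stein factorization, since a finite cover of a variety of log general type is of log general type.

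\subsection{Integral points}
Let $R$ be a base ring with fraction field $K$. A \emph{model} over $R$ of a $K$-variety $X$ is a separated $R$-scheme $\calX$ of finite type with generic fiber $X$. For every ring $R\subset O\subset K$ we regard $\calX(O)$ as a subset of $X(K)$.

\begin{definition}\label{def:integral}
We set
\[
\calX\ip R=\bigcap_O\calX(O),
\]
where $O$ runs over the valuation rings of $K$ that contain $R$. The model $\calX$ is a \emph{counterexample over $R$} if $X$ is of log general type, $\dim X\geq1$, and $\calX\ip R$ is dense in $X$. The \emph{dimension} of the counterexample is $\dim X$.
\end{definition}

This is the arithmetic version of Iitaka's notion of a strictly rational map \cite{Iit82}. Its advantage over $\calX(R)$ is that it behaves well under proper modifications.

\begin{lemma}\label{lem:basic}
Let $\calX$ be a model of $X$ over $R$.
\begin{enumerate}
\item We have $\calX(R)\subset\calX\ip R$, with equality if $R$ is a Dedekind domain.
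\item If $\calY\to\calX$ is a proper morphism of models, then a $K$-point of $\calY$ whose image lies in $\calX\ip R$ belongs to $\calY\ip R$.
\item If $\calX$ is a counterexample, then so is the closure of $X$ in $\calX$. There is also a counterexample over $R$ of the same dimension which is integral and quasi-projective and has smooth generic fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) is clear. If $R$ is Dedekind, a point of $\calX\ip R$ extends to every local ring of $R$, hence to a neighborhood of every point of $\Spec R$. The extensions glue because $\calX$ is separated. Part (2) is the valuative criterion of properness, and it gives the first claim of (3).

For the second claim, apply Chow's lemma to the closure of $X$. This gives an integral quasi-projective model $\calX_1$ of a variety $X_1$. Choose a resolution $\wt X\subset\PP^m\times X_1$ of $X_1$, and let $\calY$ be its closure in $\PP^m\times\calX_1$. The morphism $\calY\to\calX$ is proper, and $\wt X\to X$ is an isomorphism over a dense open set. By (2), the points of $\calX\ip R$ in this open set lift to $\calY\ip R$.
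\end{proof}

In particular, Conjecture \ref{conj:LV} says exactly that there is no counterexample over any ring $\Z[1/N]$.

\begin{remark}\label{rmk:near}
A point $x\in X(K)$ is near-integral if $x\in\calX(R_{\mathfrak p})$ for every prime $\mathfrak p$ of height one. Suppose that $R$ is normal and that $\calX$ is proper over an affine $R$-scheme $\mathcal A$. Since $R=\bigcap R_{\mathfrak p}$, the image in $\mathcal A$ of a near-integral point is an $R$-point. The valuative criterion then shows that the near-integral points are exactly the points of $\calX\ip R$.
\end{remark}

\section{Varieties of log general type -- products and modifications}\label{sec:geometry}

This section contains the two geometric statements that we need. The first will be applied to Weil restrictions and the second to dilatations. In both we work over an algebraically closed field.

\subsection{Subvarieties of products}
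We start with the logarithmic form of a standard fact about covering families.

\begin{lemma}\label{lem:covering}
Let $B$ and $X$ be varieties, with $X$ of log general type, and let $Z\subset B\times X$ be a closed subvariety dominating both factors. Then the irreducible components of a general fiber of $Z\to B$ are of log general type.
\end{lemma}

\begin{proof}
Let $(\ol X,\Delta)$ be a log smooth completion of $X$ and let $\ol B$ be a compactification of $B$. Choose a log smooth completion $(\ol Z,D)$ of $Z$ on which the projections induce morphisms $p\colon\ol Z\to\ol X$ and $f\colon\ol Z\to\ol B$. Since $\ol X\setminus\Delta$ is proper over $X$, we have $p^{-1}(\Delta)\subset D$. Write $K_{\ol X}+\Delta\sim_\Q L+E$ with $L$ ample and $E$ effective.

Let $F$ be a component of $f^{-1}(b)$ for a general $b\in B$. Then $(F,D|_F)$ is a log smooth completion of a component of $Z_b$, and every component of $Z_b$ arises in this way. By the generality of $b$, the map $p|_F$ is birational onto its image, $p(F)$ is not contained in the support of $E$, and $p$ is smooth at a general point $z\in F$. In particular $p^*(K_{\ol X}+\Delta)|_F$ is big. There is an exact sequence
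\[
0\to T_F(-\log D|_F)\to T_{\ol Z}(-\log D)|_F\to T_bB\otimes\calO_F\to0.
\]
At $z$, the differential of $p$ is injective on $T_zF$ and induces a surjection $T_bB\to T_{p(z)}\ol X/T_zF$. Choose a subspace $W\subset T_bB$ on which this surjection is an isomorphism. Let $\calE$ be the preimage of $W\otimes\calO_F$ in the middle term of the sequence. Then $\det\calE\cong\calO_F(-K_F-D|_F)$, and
\[
dp\colon\calE\longrightarrow p^*T_{\ol X}(-\log\Delta)|_F
\]
is an isomorphism at $z$. Its determinant is a nonzero section of $K_F+D|_F-p^*(K_{\ol X}+\Delta)|_F$. Hence $K_F+D|_F$ is big.
\end{proof}

\begin{proposition}\label{prop:product}
Let $X_1,\dots,X_d$ be varieties of log general type. A closed subvariety $Z\subset X_1\times\dots\times X_d$ that dominates every factor is of log general type.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $B$ be the closure of the image of $Z$ in $X_1\times\dots\times X_{d-1}$. It is of log general type by induction, and $Z\subset B\times X_d$ dominates both factors. Now apply Lemma \ref{lem:covering} and Theorem \ref{thm:add}.
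\end{proof}

Note that $Z$ need not pass through a general point of the product. This is why we will not need any information about exceptional loci.

\subsection{Modifications that miss a divisor}
\begin{proposition}\label{prop:miss}
Let $\ol Y$ be a smooth projective variety, and let $D+H$ be a reduced snc divisor on $\ol Y$ with $H$ smooth. Let $\psi\colon Z\to\ol Y\setminus D$ be a birational morphism of varieties whose image contains no generic point of $H$. Then
\[
\lk(Z)\ \geq\ \lk\big(\ol Y\setminus(D\cup H)\big).
\]
\end{proposition}

\begin{proof}
After a proper birational modification of $Z$, we may assume that $Z=\ol Z\setminus D_Z$ for a log smooth pair $(\ol Z,D_Z)$, and that $\psi$ extends to a birational morphism $\ol\psi\colon\ol Z\to\ol Y$. Write
\[
K_{\ol Z}=\ol\psi{}^*(K_{\ol Y}+D+H)+\sum_Ea_EE,
\]
where $E$ runs over the prime divisors of $\ol Z$. Thus $a_E$ is the order along $E$ of the pullback of a local generator of $\omega_{\ol Y}(D+H)$. A wedge product of regular one-forms and forms $du/u$ has at most a simple pole along any prime divisor, so $a_E\geq-1$. It is enough to prove that $a_E\geq0$ when $E\not\subset D_Z$, for then $K_{\ol Z}+D_Z-\ol\psi{}^*(K_{\ol Y}+D+H)$ is effective.

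Let $E\not\subset D_Z$ and put $C=\ol\psi(E)$. The generic point of $E$ lies in $Z$. Hence $C\not\subset D$, and $C$ is not a component of $H$. If $C\not\subset H$, then $a_E\geq0$ because regular forms pull back to regular forms. Otherwise $C$ is a proper subvariety of a component of $H$. At a general point of $C$ we can then choose local coordinates $y_1,\dots,y_m$ such that $H=\{y_1=0\}$ and $y_2$ vanishes on $C$. A local generator of $\omega_{\ol Y}(D+H)$ is
\[
\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_m
=y_2\cdot\Big(\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge dy_3\wedge\dots\wedge dy_m\Big).
\]
The form in parentheses has at most a simple pole along $E$, and $y_2$ vanishes along $E$. So $a_E\geq0$.
\end{proof}

\section{Finite extensions}\label{sec:finite}

Let $K/K_0$ be a field extension of degree $d$ with Galois closure $L$, and let $X$ be a quasi-projective variety over $K$. For a $K_0$-embedding $\sigma\colon K\to L$, write $X^\sigma=X\otimes_{K,\sigma}L$. The Weil restriction $W=\Res_{K/K_0}X$ is a variety over $K_0$ with $W_L=\prod_\sigma X^\sigma$. There is a bijection $x\mapsto x^\natural$ from $X(K)$ to $W(K_0)$, and over $L$ the point $x^\natural$ is the tuple $(x^\sigma)_\sigma$.

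A dense subset of $X(K)$ need not give a dense subset of $W$. Proposition \ref{prop:product} provides a substitute.

\begin{lemma}\label{lem:weil}
Suppose that $X$ is of log general type and that $\Sigma\subset X(K)$ is dense. Then there is a closed subvariety $Z\subset W$ of log general type, with $\dim X\leq\dim Z\leq d\dim X$, in which $\Sigma^\natural\cap Z$ is dense.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_s$ be the irreducible components of the closure of $\Sigma^\natural$, and put
\[
\Sigma_i=\{x\in\Sigma:x^\natural\in Z_i\}.
\]
Since $X$ is irreducible, some $\Sigma_i$ is dense in $X$. Let $Z=Z_i$. This is a variety in which $\Sigma_i^\natural$ is dense. For every $\sigma$, the image of $Z_L$ in $X^\sigma$ contains the dense set $\Sigma_i^\sigma$. So $Z_L$ dominates every factor of $W_L$, which gives the lower bound on its dimension. By Proposition \ref{prop:product} it is of log general type.
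\end{proof}

\begin{proposition}\label{prop:finite}
Let $R_0\subset R$ be a finite extension of base rings, of generic degree $d$. If there is a counterexample over $R$ of dimension $n$, then there is one over $R_0$ of dimension at most $dn$. If the first is affine, then the second can be chosen affine.
\end{proposition}

\begin{proof}
Let $K_0\subset K$ be the fraction fields and let $\calX$ be the counterexample. By Lemma \ref{lem:basic} we may assume that it is quasi-projective; if it is affine we leave it unchanged. Put $G=\Gal(L/K_0)$, and let $\wt R\subset L$ be the ring generated by the conjugates of $R$. It is $G$-stable and finite over $R_0$, and $\wt R\otimes_{R_0}K_0=L$. Consider the fiber product over $\wt R$
\[
\calP=\prod_\sigma\calX^\sigma,\qquad\calX^\sigma=\calX\otimes_{R,\sigma}\wt R.
\]
The group $G$ acts on $\calP$ by permuting the factors, compatibly with its action on $\wt R$. As $\calP$ is quasi-projective over $R_0$, the quotient $\calW=\calP/G$ exists. It is separated and of finite type over $R_0$, and its formation commutes with localization \cite[Expos\'e V, Section 1]{SGA1}. By Galois descent its generic fiber is $W$. It is affine if $\calX$ is.

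We claim that $x^\natural\in\calW\ip{R_0}$ for every $x\in\calX\ip R$. Let $O_0$ be a valuation ring of $K_0$ containing $R_0$. Choose a valuation ring $O$ of $L$ with $O\cap K_0=O_0$. It contains $\wt R$, because $\wt R$ is integral over $R_0$. For each $\sigma$, the ring $\sigma^{-1}(O)$ is a valuation ring of $K$ containing $R$, so $x^\sigma\in\calX^\sigma(O)$. We obtain a morphism $\Spec O\to\calP\to\calW$ whose generic point factors through $x^\natural$. Since $O$ is local, this morphism lands in an affine open set $\Spec S\subset\calW$. The corresponding homomorphism $S\to O$ takes values in $O\cap K_0=O_0$, which proves the claim.

Apply Lemma \ref{lem:weil} to $\Sigma=\calX\ip R$. By the claim and Lemma \ref{lem:basic}(2), the closure of $Z$ in $\calW$ is the required counterexample.
\end{proof}

\section{Polynomial extensions}\label{sec:poly}

In this section $A$ is a base ring with fraction field $F$, and $\calX$ is a model over $A[t]$ of a variety $X$ over $F(t)$. For $a\in A$, we write $\calX_a$ for the closed subscheme $t=a$, which is a scheme over $A$. We first check that integral points specialize to integral points.

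\begin{lemma}\label{lem:specialize}
Let $x\in\calX\ip{A[t]}$.
\begin{enumerate}
\item There is a nonzero $g_x\in A$ such that $x\in\calX(A[1/g_x][t])$.
\item For every $a\in A$ and every valuation ring $O$ of $F$ containing $A$, the specialization $x(a)\in\calX_a(F)$ belongs to $\calX_a(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local rings of $F[t]$ are valuation rings containing $A[t]$. As in Lemma \ref{lem:basic}(1), it follows that $x\in\calX(F[t])$. The ring $F[t]$ is the filtered union of the rings $A[1/g][t]$, and $\calX$ is of finite presentation. This proves (1).

For (2), consider the composite valuation ring
\[
O^\sharp=\{\varphi\in F[t]_{(t-a)}:\varphi(a)\in O\}\subset F(t).
\]
It contains $A[t]$, so $x\in\calX(O^\sharp)$. Evaluation at $a$ is a homomorphism $O^\sharp\to O$, and it gives the required $O$-point.
\end{proof}

\begin{proposition}\label{prop:poly}
If there is a counterexample over $A[t]$ of dimension $n$, then there is one over $A$ of dimension $n$ or $n+1$. If the first is affine, then the second can be chosen affine.
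\end{proposition}

\begin{proof}
Let $\calX$ be the counterexample and put $\Sigma=\calX\ip{A[t]}$. Replacing $\calX$ by the closure of $X$, we may assume that it is an integral scheme. Let $Y=\calX\otimes_AF$. Its function field is regular over $F(t)$, hence over $F$. So $Y$ is a variety over $F$ of dimension $n+1$, and $t\colon Y\to\Aff^1_F$ has generic fiber $X$.

\medskip\noindent\emph{Step 1: the choice of two fibers.}
Choose a log smooth completion $(\ol Y,D)$ of $Y$ on which $t$ extends to a morphism $\ol Y\to\PP^1$. Let $\pi\colon\wt Y=\ol Y\setminus D\to Y$ be the resolution. All but finitely many $c\in\ol F$ have the following properties:
\begin{enumerate}
\item[(a)] the fiber $\ol Y_c$ is smooth and geometrically irreducible, and $D+\ol Y_c$ is a reduced snc divisor;
\item[(b)] the fiber $Y_c$ is a variety of dimension $n$, and $\wt Y_c\to Y_c$ is birational;
\item[(c)] the variety $Y_c$ is of log general type.
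\end{enumerate}
Properties (a) and (b) follow from generic smoothness and spreading out. For (c), write the log canonical divisor of the generic fiber as the sum of an ample and an effective $\Q$-divisor, and spread out this decomposition.

Fix $a_0\in\Z$ such that both $c_1=a_0-1$ and $c_2=a_0+1$ satisfy (a)--(c). Let $V_i\subset Y_{c_i}$ be the closure of $\{x(c_i):x\in\Sigma\}$. If $V_i=Y_{c_i}$ for some $i$, then $\calX_{c_i}$ is a counterexample over $A$ of dimension $n$, by (c) and Lemma \ref{lem:specialize}(2). We may therefore assume that
\begin{equation}\label{eq:proper}
V_1\neq Y_{c_1}\qquad\text{and}\qquad V_2\neq Y_{c_2}.
\end{equation}

\medskip\noindent\emph{Step 2: the dilatation.}
Let $\calV_i$ be the closure of $V_i$ in $\calX$, with ideal sheaf $\calI_i\subset\calO_\calX$. This ideal contains $t-c_i$. Define
\[
\calX'=\Spec_\calX\ \calO_\calX\Big[\frac{\calI_1}{t-c_1},\frac{\calI_2}{t-c_2}\Big],
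\]
where the algebra is formed inside the function field of $\calX$. The scheme $\calX'$ is integral. The morphism $\calX'\to\calX$ is affine and of finite type, and it is an isomorphism over the open set
\[
\calX^\circ=\{(t-c_1)(t-c_2)\neq0\}\subset\calX.
\]
We regard $\calX'$ as a scheme over $A$. It is then a model of the variety $Y'=\calX'\otimes_AF$, which is birational to $Y$. It is affine if $\calX$ is. We will show that it is a counterexample over $A$.

\medskip\noindent\emph{Step 3: $Y'$ is of log general type.}
The variety $Y^\circ=\calX^\circ\otimes_AF$ dominates the curve $\Aff^1\setminus\{c_1,c_2\}$, which is of log general type. By (c) and Theorem \ref{thm:add}, $Y^\circ$ is of log general type. Put $H=\ol Y_{c_1}+\ol Y_{c_2}$. By (a), the divisor $H$ is smooth and $(\ol Y,D+H)$ is a log smooth completion of $Y^\circ$.

By construction $\calI_i\calO_{\calX'}=(t-c_i)\calO_{\calX'}$. So the image of $Y'\to Y$ meets $Y_{c_i}$ only inside $V_i$, and by \eqref{eq:proper} it does not contain the generic point of $Y_{c_i}$. Let $Z$ be the irreducible component of $Y'\times_Y\wt Y$ that dominates $Y$. Then $Z\to Y'$ is proper and birational, and $Z\to\wt Y$ is birational. By (b), the map $\pi$ sends the generic points of $H$ to those of $Y_{c_1}$ and $Y_{c_2}$. Hence the image of $Z\to\wt Y$ contains no generic point of $H$. Proposition \ref{prop:miss}, applied over $\ol F$, gives
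\[
\lk(Y')=\lk(Z)\geq\lk(Y^\circ)=n+1.
\]

\medskip\noindent\emph{Step 4: lifting the sections.}
Let $x\in\Sigma$, and let $g=g_x$ be as in Lemma \ref{lem:specialize}(1). We claim that the morphism $x\colon\Spec A[1/g][t]\to\calX$ lifts to $\calX'$. Its restriction to $t=c_i$ is a morphism $\Spec A[1/g]\to\calX$ that sends the generic point into $V_i$. Since $A[1/g]$ is a domain, this restriction factors through $\calV_i$. In other words, the pullback under $x$ of every local section of $\calI_i$ is divisible by $t-c_i$. The generators $\calI_i/(t-c_i)$ of the algebra defining $\calX'$ therefore pull back to regular functions, which proves the claim.

\medskip\noindent\emph{Step 5: $\calX'\ip A$ is dense.}
Keep $x$ and $g$ as in Step 4, and take any
\[
a\in a_0+gA,\qquad a\notin\{c_1,c_2\}.
\]
Then $x(a)\in Y^\circ(F)\subset Y'(F)$. We show that $x(a)\in\calX'\ip A$. Let $O$ be a valuation ring of $F$ containing $A$.

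If $g$ is a unit of $O$, then $A[1/g]\subset O$, and $x(a)\in\calX'(O)$ by Step 4. If $g$ is not a unit of $O$, then
\[
a-c_1\equiv1\qquad\text{and}\qquad a-c_2\equiv-1
\]
modulo the maximal ideal of $O$. The $O$-point of $\calX$ given by Lemma \ref{lem:specialize}(2) then lies in $\calX^\circ$, which is also an open subscheme of $\calX'$. So again $x(a)\in\calX'(O)$.

For each $x\in\Sigma$ there are infinitely many such $a$. The closure of the corresponding points $x(a)$ in $Y$ is the curve $x(\Aff^1_F)$, whose generic point is $x\in X$. Now $\Sigma$ is dense in $X$, and $X$ is dense in $Y$. It follows that the points $x(a)$ are dense in $Y^\circ$, and hence in $Y'$. Together with Step 3, this shows that $\calX'$ is a counterexample over $A$ of dimension $n+1$.
\end{proof}

\section{Reduction to $\Q$}\label{sec:main}

\subsection{Integral points}
We now combine the two descent steps.

\begin{theorem}\label{thm:descent}
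Let $A\subset R$ be base rings, with $R$ finite of generic degree $d$ over a polynomial ring $A[t_1,\dots,t_r]$. If there is a counterexample over $R$ of dimension $n$, then there is one over $A$ of dimension at most $dn+r$. If the first is affine, then the second can be chosen affine.
\end{theorem}

\begin{proof}
Proposition \ref{prop:finite} gives a counterexample over $A[t_1,\dots,t_r]$ of dimension at most $dn$. Apply Proposition \ref{prop:poly} to remove the variables one at a time.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Conjecture \ref{conj:LV} holds.
\item For every base ring $R$ and every model $\calX$ over $R$ of a positive dimensional variety of log general type, the set $\calX\ip R$ is not dense.
\item For every such $R$ and $\calX$, the set $\calX(R)$ is not dense.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1). Suppose that (2) fails, and let $\calX$ be a counterexample over $R$. Apply Noether normalization to $R\otimes\Q$ and clear denominators. This gives an $N\geq1$ such that $R[1/N]$ is finite over a polynomial ring $\Z[1/N][t_1,\dots,t_r]$. The base change of $\calX$ is a counterexample over $R[1/N]$, so Theorem \ref{thm:descent} gives a counterexample over $\Z[1/N]$. By Lemma \ref{lem:basic}(1) and (3), Conjecture \ref{conj:LV} fails.
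\end{proof}

\begin{corollary}\label{cor:finite}
Assume Conjecture \ref{conj:LV}. Let $R$ be a base ring with fraction field $K$, and let $\calX$ be a model over $R$ of a variety $X$. Let $\Delta\subset X$ be a closed subset such that every closed subvariety of $X_{\ol K}$ not contained in $\Delta_{\ol K}$ is of log general type. Then $\calX\ip R\setminus\Delta$ is finite.
\end{corollary}

\begin{proof}
Let $Z$ be an irreducible component of the closure of $\calX\ip R\setminus\Delta$ in $X$. It is a variety not contained in $\Delta$, so it is of log general type. If $\dim Z>0$, then its closure in $\calX$ is a counterexample by Lemma \ref{lem:basic}(2). This contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{Rational points}
\begin{theorem}\label{thm:rational}
If $k$ is weakly Lang, then so is every finitely generated extension of $k$.
\end{theorem}

\begin{proof}
It suffices to treat finite extensions and the extension $k(t)$. Density of rational points is a birational property, so we need only consider smooth projective varieties.

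Let $K/k$ be finite, and let $X$ be a positive dimensional smooth projective variety of general type over $K$ with $X(K)$ dense. The variety $Z$ of Lemma \ref{lem:weil} is then projective. So it is a positive dimensional variety of general type with a dense set of $k$-points, which is impossible. Hence $K$ is weakly Lang.

Now let $X$ be such a variety over $k(t)$, with $X(k(t))$ dense. Spread it out to a smooth projective family $Y\to B$ of varieties of general type over a dense open set $B\subset\PP^1_k$. By Theorem \ref{thm:fpt}, over some finite extension $k'/k$ there is a dominant rational map $Y^m_B\dashrightarrow W$, where $W$ is of general type and positive dimension. Each $m$-tuple of points of $X(k(t))$ defines a section of $Y^m_B\to B$, and the union of these sections is dense. Since $B(k)$ is infinite, the $k$-points of $Y_B^m$ are dense. Therefore $W(k')$ is dense. But $k'$ is weakly Lang by the first part of the proof, a contradiction.
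\end{proof}

\appendix
\section{Fibered powers with dense integral points}

We give the example announced in Proposition \ref{prop:introexample}. It shows that the second half of the proof of Theorem \ref{thm:rational} has no direct analogue for integral points.

\begin{example}\label{ex:powers}
Let $A=\Z[1/6]$ and
\[
\calU=\Spec A[t][x^{\pm1},y^{\pm1},z]\big/\big((x+y+1)z-(x-t)\big).
\]
Its generic fiber $U$ over $\Q(t)$ has the following description. Let $\Delta\subset\PP^2$ be the union of the three coordinate lines and the line $x+y+1=0$. Let $\rho\colon S\to\PP^2$ be the blow-up of $(t,-1-t)$, which is a smooth point of $\Delta$. Then $U$ is the complement in $S$ of the strict transform $D$ of $\Delta$. Since
\[
K_S+D=\rho^*(K_{\PP^2}+\Delta)=\rho^*\calO(1),
\]
the surface $U$ is of log general type.

The $m$-th fibered power of $\calU_\Q$ over the $t$-line is irreducible, since the family is flat with geometrically irreducible generic fiber. The coordinates $(x_1,y_1,\dots,x_m,y_m,t)$ identify it birationally with $\mathbb G_m^{2m}\times\Aff^1$. We construct $A$-points on it. For $j=1,\dots,m$ in turn, choose positive powers $x_j,y_j$ of $2$ with
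\[
x_j\equiv y_j\equiv1\pmod{q_1\cdots q_{j-1}},\qquad\text{where } q_i=x_i+y_i+1.
\]
The $q_i$ are odd, so at every stage there are infinitely many choices for each of $x_j$ and $y_j$. The resulting tuples are therefore dense in the torus. For $i<j$ we have $q_j\equiv3\pmod{q_i}$, so $q_1,\dots,q_m$ are pairwise coprime in $A$. By the Chinese remainder theorem, infinitely many $t\in A$ satisfy $t\equiv x_j\pmod{q_j}$ for all $j$. For these $t$, all the coordinates $z_j=(x_j-t)/q_j$ lie in $A$. Hence the $A$-points of every fibered power are dense.
\end{example}

\begin{thebibliography}{CHM97}

\bibitem[Abr97a]{Abr97a} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. \textbf{128} (1997), 481--494.

\bibitem[Abr97b]{Abr97b} D. Abramovich, \emph{Uniformity of stably integral points on elliptic curves}, Invent. Math. \textbf{127} (1997), 307--317.

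\bibitem[AV96]{AV96} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996), 20--34.

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bre22]{Bre22} G. Bresciani, \emph{On the Bombieri--Lang conjecture over finitely generated fields}, Algebra Number Theory \textbf{16} (2022); arXiv:2012.15765.

\bibitem[CHM97]{CHM97} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem[CZ10]{CZ10} P. Corvaja and U. Zannier, \emph{Integral points, divisibility between values and entire curves on surfaces}, Adv. Math. \textbf{225} (2010), 1095--1118.

\bibitem[Fuj17]{Fuj17} O. Fujino, \emph{Notes on the weak positivity theorems}, in: Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. \textbf{74} (2017), 73--118.

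\bibitem[Iit82]{Iit82} S. Iitaka, \emph{Algebraic geometry}, Graduate Texts in Mathematics 76, Springer, 1982.

\bibitem[Jav21]{Jav21} A. Javanpeykar, \emph{Arithmetic hyperbolicity: automorphisms and persistence}, Math. Ann. \textbf{381} (2021); arXiv:1809.06818.

\bibitem[JLe]{JLe} A. Javanpeykar and A. Levin, \emph{Urata's theorem in the logarithmic case and applications to integral points}, arXiv:2002.11709.

\bibitem[JLi]{JLi} A. Javanpeykar and D. Litt, \emph{Integral points on algebraic subvarieties of period domains: from number fields to finitely generated fields}, arXiv:1907.13536.

\bibitem[KP17]{KP17} S. Kov\'acs and Zs. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017), 959--1021.

\bibitem[Lan60]{Lan60} S. Lang, \emph{Integral points on curves}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{6} (1960).

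\bibitem[Lan86]{Lan86} S. Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986), 159--205.

\bibitem[Lic]{Lic} P. Licht, \emph{Finiteness theorems for complements of large divisors}, arXiv:2203.11126.

\bibitem[Mae86]{Mae86} K. Maehara, \emph{The weak $1$-positivity of direct image sheaves}, J. Reine Angew. Math. \textbf{364} (1986), 112--129.

\bibitem[NSF26]{stable} \emph{A new stable field}, preprint (2026), arXiv:2612.31953.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem[Voj87]{Voj87} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Mathematics 1239, Springer, 1987.

\bibitem[Voj15]{Voj15} P. Vojta, \emph{A Lang exceptional set for integral points}, in: Geometry and analysis on manifolds, Progr. Math. 308, Birkh\"auser, 2015.

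\end{thebibliography}

\end{document}
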